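\documentclass[twoside,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
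\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Intersection Spaces and Toric Mirror Symmetry]{Intersection Spaces, Toric Mirror Symmetry and the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute middle perversity intersection spaces for compact toric varieties of every dimension, stratified by their orbits, and show that they are mirror to intersection cohomology. On any complex variety with affine strata, an intersection space complex turns out to be a tilting perverse sheaf. If the variety is compact, its cohomology therefore lies in the middle degree. On a toric variety, every compatible system of rational complements to the isotropy tori yields an intersection space with Poincar\'e duality, whose cohomology we describe in terms of the fan. For orthogonal complements, a fiberwise Hodge star identifies this cohomology with the total intersection cohomology. The intersection form is then Witt equivalent to the Goresky--MacPherson form multiplied by the discriminant of the inner product. For complements taken from a flag of subtori, the Betti number is the number of complete flags of cones. This answers, for the middle perversity and the orbit stratification, a question of Agust\'in and Fern\'andez de Bobadilla.
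\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Intersection homology \cite{GM} restores Poincar\'e duality on a singular space $X$ by restricting the chains that one may use. Banagl's theory of intersection spaces \cite{Ba} alters the space instead. The links of the singularities are truncated by Moore approximations, and the outcome is a cell complex $IX$ whose ordinary rational cohomology satisfies duality. The two theories do not agree, and the way in which they differ has been a main reason for studying the second one. For the nodal threefolds occurring in conifold transitions, their Betti numbers are related by mirror symmetry \cite[Chapter 3]{Ba}.

The construction has since been carried to more complicated stratifications. Banagl and Chriestenson \cite{BC} treat twisted link bundles in depth $1$. Assuming that equivariant Moore approximations exist and that certain local obstructions vanish, they prove duality and, for Witt spaces, the formula
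\begin{equation}\label{eq.bc}
\sign (IX)=\sign_{IH}(X)=\sign (M,\partial M),
\end{equation}
where $M$ is the exterior of the singular set. Essig \cite{Es} developed a de Rham theory in depth $2$, and Geske \cite{Ge} a variant on the chain level. Agust\'in and Fern\'andez de Bobadilla \cite{AB} defined intersection spaces in arbitrary depth and attached sheaf complexes to them. These need be neither unique nor self-dual. Together with Essig, they proved uniqueness and duality once compatible trivializations of the link bundles are fixed \cite{AEB}.

Little is known about what these spaces measure in higher depth. The test case is that of toric varieties, where the depth of the orbit stratification equals the dimension. Question (4) in \cite[Section 2.6]{AB} asks for the Betti numbers in terms of the fan. The introduction of \cite{AEB} asks for a computation of the canonical theory constructed there, and names the extension of Banagl's mirror computation as a reason for studying higher depth. Banagl and Ghaed Sharaf \cite{BG} carried out a computation in complex dimension $3$, for a coarser stratification. In the present paper we compute the Betti numbers in all dimensions, establish the mirror relation, and determine what becomes of \eqref{eq.bc}.

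The definitions are recalled in Section \ref{sec.def}. Section \ref{sec.affine} contains a general observation. If the strata of a complex variety are affine, then every intersection space complex is, up to shift, a tilting perverse sheaf. On a compact variety of complex dimension $n$, its cohomology is concentrated in degree $n$ (Theorem \ref{thm.tilting}).

From Section \ref{sec.framings} on, $X$ is a compact toric variety. A \emph{framing} of $X$ is a compatible choice of rational complements to the isotropy tori. It trivializes the link bundles, in general only after passing to finite covers. Each framing singles out one intersection space complex $\cI$, and $\cI$ is self-dual. In Section \ref{sec.spaces} we realize it by a finite polyhedron $IX$. Theorem \ref{thm.compute} then gives a closed formula for $\cI$, and for the cohomology of $IX$, in terms of a sheaf of graded modules on the fan. For the framings by flags of subtori used in \cite{AEB}, the only nonzero reduced Betti number is the number of complete flags of cones (Corollary \ref{cor.flag}).

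The main result concerns framings by orthogonal complements for an inner product $\phi$. Let $\pi:X\to Q$ be the quotient by the compact torus. Theorem \ref{thm.mirror} provides complexes $\cF_0,\ldots,\cF_n$ on the ball $Q$ such that
\[
R\pi_* IC_X\cong\bigoplus_p \cF_p[-p],\qquad R\pi_*\cI\cong\bigoplus_p \cF_p[-(n-p)].
\]
Thus the two theories are made of the same pieces, with fiber degree $p$ exchanged for $n-p$. This is the exchange that mirror symmetry performs on a torus fibration. On cohomology it gives
\[
\redH^n(IX)\cong\bigoplus_{p=0}^n IH^{2p}(X),\qquad \redH^r(IX)=0\quad (r\neq n).
\]
In particular, the Betti number is a combinatorial invariant, namely the sum of the entries of the toric $h$-vector. For smooth $X$, one obtains the cohomology of the Landau--Ginzburg mirror in its skeletal form (Example \ref{ex.lg}).

Section \ref{sec.signature} compares the intersection forms. For even $n$, their classes in the Witt group $W(\Q)$ satisfy
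\[
w(IX)=\langle\det\phi\rangle\cdot w_{IH}(X)
\]
(Theorem \ref{thm.signature}). So the first equality in \eqref{eq.bc} holds in all depths when $\phi$ is positive definite. The second one fails already for $\mathbb{CP}^2$, and an indefinite $\phi$ can make the first one fail as well. Section \ref{sec.examples} contains examples and extends the computation of Betti numbers to toric complete intersections, including Calabi--Yau hypersurfaces.

Several ideas are borrowed. Tilting extensions, and the use of affine strata in Section \ref{sec.affine}, come from Beilinson, Bezrukavnikov and Mirkovi\'c \cite{BBM}. Framings are dual to Braden's rational combinatorial completions \cite{Br1}, and our horizontality condition is the one defining his category $\mathcal{P}_\Phi$. Braden \cite{Br1} and Braden--Lunts \cite{BrL} also used Koszul complexes and unipotent local systems on fans, in order to prove a Koszul duality between the affine varieties of dual cones. The principle that a prescribed structure on the link bundles forces uniqueness, and hence duality, is that of \cite{AEB}. We rely on the combinatorial intersection cohomology of \cite{BBFK,BL}.

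We treat only the middle perversity, and toric varieties are always stratified by all of their orbits. Intersection spaces depend on the stratification, and for coarser ones the Betti numbers need not be combinatorial \cite{BG}.

\emph{On notation}: Coefficients are rational throughout. The dual of a vector space $V$ is $V^\dagger$, and $D$ is Verdier duality. The complex $IC_X$ is normalized to be $\Q$ in degree $0$ on the top stratum. Relative cohomology of a map means that of its mapping cylinder. Cones of a fan are denoted by $\sigma,\tau$, and $d$ stands for $\dim\sigma$.

\section{Intersection Spaces in Arbitrary Depth}\label{sec.def}

Let $X$ be a complex variety of pure dimension $n$ with an algebraic Whitney stratification. Let $j:U\to X$ be the inclusion of the union of the open strata. For any other stratum $S$, let $i_S:S\to X$ and $j_S:X\setminus\ov S\to X$ be the inclusions. A constructible complex $\cI$ gives a distinguished triangle
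\[
i_S^!\cI\longrightarrow i_S^*\cI\longrightarrow \ell_S\cI:=i_S^*Rj_{S*}j_S^*\cI\stackrel{+1}{\longrightarrow}.
\]
The stalks of $\ell_S\cI$ compute the cohomology of the links of $S$ with coefficients in $\cI$.

\begin{definition}[\cite{AB}]\label{def.complex}
A (middle perversity) \emph{intersection space complex} is a bounded constructible complex $\cI$, together with an identification $\cI|_U=\Q_U$, such that for each stratum $S$ of complex codimension $d>0$:
\begin{itemize}
\item $\cH^r(i_S^*\cI)=0$ for $r<d$, and
\item $\cH^r(i_S^*\cI)\to\cH^r(\ell_S\cI)$ is an isomorphism for $r\geq d$.
\end{itemize}
\end{definition}

By the above triangle, the two conditions are together equivalent to
\begin{equation}\label{eq.axioms}
i_S^*\cI\in D^{\geq d},\qquad i_S^!\cI\in D^{\leq d},\qquad \cH^d(i_S^!\cI)\to\cH^d(i_S^*\cI)\text{ is zero}.
\end{equation}
We put $\cI^\vee=(D\cI)[-2n]$ and identify $\cI^\vee|_U$ with $\Q_U$ by the complex orientation.

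\begin{lemma}\label{lem.basic}
If $\cI$ is an intersection space complex, then so is $\cI^\vee$. A morphism of intersection space complexes that is an isomorphism on $U$ is an isomorphism.
\end{lemma}
\begin{proof}
Duality exchanges $i_S^*$ with $i_S^!$ and degree $r$ with degree $2d-r$. It therefore preserves \eqref{eq.axioms}, as was observed in \cite{AB}. The second claim follows by induction on the codimension, since $i_S^*\cI\cong\tau_{\geq d}\ell_S\cI$ naturally in $\cI$.
\end{proof}

\begin{definition}\label{def.space}
Let $X$ be compact. Consider maps $A\xrightarrow{a}Y\xrightarrow{b}X$ with $A$ and $Y$ compact polyhedra, such that $b$ is a homeomorphism over $U$ and $ba(A)\cap U=\emptyset$. Suppose that
\begin{itemize}
\item $Rb_*\Q_Y\to Rj_*\Q_U$ is an isomorphism, and
\item $\cI=\operatorname{cone}\bigl(Rb_*\Q_Y\to R(ba)_*\Q_A\bigr)[-1]$ is an intersection space complex.
\end{itemize}
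Then the mapping cone $IX$ of $a$ is called an \emph{intersection space} of $X$ \emph{realizing} $\cI$. It satisfies $\redH^*(IX)=\HH^*(X;\cI)$.
\end{definition}

In \cite{BC}, $Y$ is the exterior $M$ of the singular set and $A$ is a fiberwise truncation of $\partial M$. Our first condition asks that $Y$ have the rational cohomology of the exterior, locally over $X$. This is more liberal than \cite{AB,BC}, and we use the freedom only to absorb finite monodromy.

Our spaces will be compact semialgebraic sets and our maps semialgebraic. Such spaces are triangulable, and they admit quotients by closed semialgebraic equivalence relations, hence gluings, mapping cylinders and quotients by finite groups \cite[Chapters 8, 10]{vdD}. Rational Moore approximations can be found as subcomplexes.

\begin{lemma}\label{lem.moore}
Let $f:Z\to W$ be a map of compact semialgebraic sets and let $k\geq1$. Then $f$ factors as $Z\subset B\to W$, with $B$ compact semialgebraic, in such a way that $H^r(W,B)=0$ for $r<k$ and $H^r(W,B)\to H^r(W,Z)$ is an isomorphism for $r\geq k$.
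\end{lemma}
\begin{proof}
Replace $W$ by the mapping cylinder and triangulate the pair $(W,Z)$. Choose $k$-simplices whose boundaries form a basis of $\partial C_k(W,Z)$. Let $B$ be their union with $Z$ and the $(k-1)$-skeleton. Then $H_r(B,Z)\to H_r(W,Z)$ is an isomorphism for $r<k$, and $H_r(B,Z)=0$ for $r\geq k$. Now use the exact sequence of the triple.
\end{proof}

\section{Affine Strata and Tilting Sheaves}\label{sec.affine}

A perverse sheaf is \emph{tilting} if both its $*$-restriction and its $!$-restriction to every stratum are perverse \cite{BBM}.

\begin{theorem}\label{thm.tilting}
Suppose that all strata of $X$ are affine varieties, and let $\cI$ be an intersection space complex.
\begin{enumerate}
\item On a stratum $S$ of codimension $d$, both $i_S^*\cI$ and $i_S^!\cI$ are concentrated in degree $d$. Thus $\cI[n]$ is a tilting perverse sheaf.
\item If $X$ is compact, then $\HH^r(X;\cI)=0$ for $r\neq n$, and
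\[
\dim\HH^n(X;\cI)=\sum_S(-1)^{\dim S}\chi(S)\rk\cH^{n-\dim S}(i_S^*\cI).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The complex $\cI$ is an iterated extension of the complexes $Ri_{S*}i_S^!\cI$, with $S$ running through all strata. By \eqref{eq.axioms}, $i_S^!\cI[n]$ lies in ${}^pD^{\leq0}(S)$. The morphism $i_S$ is affine, because $S$ is affine and $X$ is separated. So $Ri_{S*}$ is right exact for the perverse t-structure, by Artin's theorem \cite[4.1.1]{BBD}. Hence $\cI[n]\in{}^pD^{\leq0}(X)$, which means that $i_S^*\cI\in D^{\leq d}$. The same argument for $\cI^\vee$ gives $i_S^!\cI\in D^{\geq d}$. Together with \eqref{eq.axioms}, this proves (1).

Artin's theorem also gives $\HH^r(S;i_S^!\cI)=0$ for $r>n$. Therefore $\HH^r(X;\cI)=0$ for $r>n$. For compact $X$, applying this to $\cI^\vee$ gives the vanishing for $r<n$. The dimension is then read off from the Euler characteristic.
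\end{proof}

\begin{remark}
Perversity of intersection space complexes was known for certain isolated singularities \cite{BBuM}, and \cite[Section 2.3]{AB} suggests that it is confined to isolated ones. The theorem shows that it occurs in every depth. For a Schubert variety with its Bruhat stratification, for instance, $\cI[n]$ is the indecomposable tilting sheaf of representation theory.
\end{remark}

\section{Framings of Toric Varieties}\label{sec.framings}

Let $N$ be a lattice of rank $n$ and $V=N\otimes\Q$. Let $\Sigma$ be a complete rational fan and $X$ its toric variety \cite{Fu}. For $\sigma\in\Sigma$, let $V_\sigma\subset V$ be its span, $\sigma^\perp\subset V^\dagger$ the annihilator, and $N_\sigma=N\cap V_\sigma$. Let $T=N_\R/N$ be the compact torus and $T_\sigma$ the subtorus belonging to $N_\sigma$. The orbit $O_\sigma$ has codimension $d$ and is closed in the affine chart $U_\sigma$. The orbits are affine, so Theorem \ref{thm.tilting} applies.

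Let $X_\sigma\subset U_\sigma$ be the affine toric variety of $\sigma$ for the lattice $N_\sigma$. It is a normal slice to $O_\sigma$ at its fixed point $x_\sigma$. A one-parameter subgroup from the relative interior of $\sigma$ contracts $X_\sigma$ to $x_\sigma$ and preserves the orbits. Cohomology of the link can thus be computed on $X_\sigma\setminus\{x_\sigma\}$.

The quotient $Q=X/T$ is a closed $n$-ball. It is a regular cell complex with open cells $Q_\sigma=O_\sigma/T$ of dimension $n-d$. Identifying $Q$ with the nonnegative part of $X$, we have maps
\[
T\times Q\stackrel{\beta}{\longrightarrow}X\stackrel{\pi}{\longrightarrow}Q,
\]
where $\beta$ collapses the cosets of $T_\sigma$ over $Q_\sigma$. Since $T\times Q$ is a manifold with interior $U$, we have $R\beta_*\Q=Rj_*\Q$. The space $Q'_\sigma=X_\sigma/T_\sigma$ is homeomorphic to the dual cone of $\sigma$. We write $\dot Q'_\sigma$ for the complement of its vertex, which is contractible if $\sigma\neq 0$.

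We give $\Sigma$ the topology whose open sets are the subfans, such as $[\sigma]=\{\tau\leq\sigma\}$ and $\partial\sigma=\{\tau<\sigma\}$. Pullback along $Q\to\Sigma$ identifies the bounded derived category of sheaves on $\Sigma$ with that of complexes on $Q$ whose cohomology is constant on the cells (cf.\ \cite[Section 8.1]{KS}). It preserves cohomology over subfans. We make this identification without further comment.

\begin{definition}
A \emph{framing} of $X$ is a family of subspaces $C_\sigma\subset V$ such that $V=V_\sigma\oplus C_\sigma$ for all $\sigma$, and $C_\sigma\subset C_\tau$ whenever $\tau\leq\sigma$.
\end{definition}

Two kinds of framings exist on every $X$.
\begin{itemize}
\item Let $\phi$ be a symmetric bilinear form on $V$ that is nondegenerate on every $V_\sigma$, for example a positive definite one. The orthogonal complements of the $V_\sigma$ form the \emph{orthogonal framing} of $\phi$.
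\item Let $v_1,\ldots,v_n$ be a basis of $V$ in general position with respect to the $V_\sigma$. Then $C_\sigma=\langle v_{d+1},\ldots,v_n\rangle$ defines a \emph{flag framing}.
\end{itemize}

Fix a framing. Let $K_\sigma\subset T$ be the subtorus belonging to $C_\sigma$ and $K_\sigma^\C$ its complexification. The group $\Gamma_\sigma=K_\sigma\cap T_\sigma$ is finite, and the action map
\[
p_\sigma:K_\sigma^\C\times X_\sigma\longrightarrow U_\sigma
\]
is a Galois covering with group $\Gamma_\sigma$. So the link bundle of $O_\sigma$ is flat with structure group $\Gamma_\sigma$.

\begin{definition}
A complex $\cI$ on $X$ is \emph{horizontal} if for every $\sigma$ there is a complex $\cI_\sigma$ on $X_\sigma$ with $p_\sigma^*\cI\cong\pr^*\cI_\sigma$, where $\pr$ is the projection to $X_\sigma$.
\end{definition}

The cohomology sheaves of a horizontal complex are locally constant on the orbits. The conditions of Definition \ref{def.complex} along $O_\sigma$ can be checked for $\cI_\sigma$ at the point $x_\sigma$.

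\begin{proposition}\label{prop.unique}
Any two horizontal intersection space complexes $\cI,\cJ$ are isomorphic by an isomorphism that is the identity on $U$.
\end{proposition}
\begin{proof}
We extend the identity across one orbit at a time, in order of increasing codimension. Suppose that an isomorphism $u$ has been defined on an invariant open set $W$ with $W\cap U_\sigma=U_\sigma\setminus O_\sigma$.

The complexes $\cI_\sigma,\cJ_\sigma$ are intersection space complexes on $X_\sigma$. By Theorem \ref{thm.tilting}, they are shifted perverse sheaves. Pullback along a smooth map with connected fibers is fully faithful on perverse sheaves \cite[4.2.5]{BBD}. Hence $p_\sigma^*u=\pr^*u_0$ for a morphism $u_0:\cI_\sigma\to\cJ_\sigma$ over $X_\sigma\setminus\{x_\sigma\}$.

Let $i$ be the inclusion of $x_\sigma$. The obstruction to extending $u_0$ over $X_\sigma$ lies in $\Hom(i^*\cI_\sigma,i^!\cJ_\sigma[1])$. This group is zero, because $i^*\cI_\sigma$ and $i^!\cJ_\sigma$ are vector spaces placed in degree $d$. So $p_\sigma^*u$ extends over $K_\sigma^\C\times X_\sigma$. The average of an extension over $\Gamma_\sigma$ is again an extension, and it descends to $U_\sigma$. By the Mayer--Vietoris sequence, it glues with $u$ to a morphism over $W\cup O_\sigma$. This is an isomorphism by Lemma \ref{lem.basic}.
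\end{proof}

By a \emph{duality pairing} on an intersection space complex $\cI$ we mean a symmetric morphism $\cI\otimes\cI\to (D\Q_X)[-2n]$ that restricts on $U$ to the complex orientation. Its adjoint $\cI\to\cI^\vee$ is an isomorphism by Lemma \ref{lem.basic}. It therefore induces a nondegenerate $(-1)^n$-symmetric \emph{intersection form} on $\HH^n(X;\cI)$.

\begin{corollary}\label{cor.selfdual}
A horizontal intersection space complex has a duality pairing.
\end{corollary}
\begin{proof}
If $\cI$ is horizontal, then so is $\cI^\vee$. Proposition \ref{prop.unique} gives a pairing that restricts to the orientation on $U$. Average it with its transpose.
\end{proof}

\section{Fiberwise Truncation along the Orbits}\label{sec.spaces}

We construct an intersection space realizing a horizontal complex. The link bundles have finite structure groups, and we truncate the links after dividing by these groups.

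Choose $\mu\geq1$ annihilating all $\Gamma_\sigma$. Let $G_\sigma$ be the $\mu$-torsion subgroup of $T_\sigma$, and put $Y_\sigma=T/G_\sigma$. There are projections $Y_\tau\to Y_\sigma\to T/T_\sigma$ for $\tau\leq\sigma$.

When a cone $\sigma$ is understood and $Z$ is a $K_\sigma$-space with an equivariant map to $T/T_\sigma=K_\sigma/\Gamma_\sigma$, we write $Z'$ for the fiber over the identity coset. Then
\begin{equation}\label{eq.induced}
Z=K_\sigma\times_{\Gamma_\sigma}Z'.
\end{equation}
For example, $Y'_\tau=T_\sigma/G_\tau$. Since $\Gamma_\sigma\subset G_\sigma$, the group $\Gamma_\sigma$ acts trivially on $Y'_\sigma$.

\begin{lemma}\label{lem.diagram}
There are compact semialgebraic $K_\sigma$-spaces $A_\sigma$, with $A_0=\emptyset$, and equivariant maps $A_\sigma\to Y_\sigma$. For $\tau\leq\sigma$ there are $K_\sigma$-equivariant inclusions $A_\tau\subset A_\sigma$ covering $Y_\tau\to Y_\sigma$. For $\sigma\neq0$ they have the following properties.
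\begin{enumerate}
\item The space $A_{\partial\sigma}=\operatorname{colim}_{\tau<\sigma}A_\tau$ embeds in $A_\sigma$.
\item Over $T/T_\sigma$, the space $A_\sigma$ is $K_\sigma$-homotopy equivalent to a product $T/T_\sigma\times B_\sigma$, with trivial action on $B_\sigma$.
\item $H^r(Y'_\sigma,A'_\sigma)=0$ for $r<d$, and $H^r(Y'_\sigma,A'_\sigma)\to H^r(Y'_\sigma,A'_{\partial\sigma})$ is an isomorphism for $r\geq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A_\tau$ has been constructed for all $\tau<\sigma$. As $K_\sigma\subset K_\tau$, the space $A_{\partial\sigma}$ is a $K_\sigma$-space over $Y_\sigma$. By (1), it is the union of the closed subspaces $A_\tau$, and $A_{\tau_1}\cap A_{\tau_2}=A_{\tau_1\cap\tau_2}$.

We claim that $\Gamma_\sigma$ acts trivially on $H^*(A'_{\partial\sigma})$. By (2), the fiber $A'_\tau$ is equivariantly homotopy equivalent to $T_\sigma/T_\tau\times B_\tau$ for $0\neq\tau<\sigma$. Here $\Gamma_\sigma$ acts by translations of the connected group $T_\sigma/T_\tau$, hence trivially on cohomology. By Mayer--Vietoris, it acts unipotently on the cohomology of the union. A unipotent rational representation of a finite group is trivial, which proves the claim.

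Consequently $A'_{\partial\sigma}\to Z:=A'_{\partial\sigma}/\Gamma_\sigma$ is an isomorphism on cohomology. The map to $Y'_\sigma$ factors through $Z$, because $\Gamma_\sigma$ acts trivially on $Y'_\sigma$. Apply Lemma \ref{lem.moore} with $k=d$ to obtain $Z\subset B_\sigma\to Y'_\sigma$. Let $A'_\sigma$ be the mapping cylinder of $A'_{\partial\sigma}\to B_\sigma$. It is a $\Gamma_\sigma$-space over $Y'_\sigma$ that retracts equivariantly onto the trivial $\Gamma_\sigma$-space $B_\sigma$. Then $A_\sigma=K_\sigma\times_{\Gamma_\sigma}A'_\sigma$ has the three properties.
\end{proof}

A diagram of spaces $Z_\sigma$, with maps $f_{\tau\sigma}:Z_\tau\to Z_\sigma$ for $\tau\leq\sigma$, has a realization
\[
|Z|=\Bigl(\coprod_\sigma Z_\sigma\times\ov{Q_\sigma}\Bigr)\Big/\ (z,q)\sim(f_{\tau\sigma}z,q)\qquad(z\in Z_\tau,\ q\in\ov{Q_\sigma}).
\]
Its fiber over a point of $Q_\sigma$ is $Z_\sigma$. The realization of $\sigma\mapsto T/T_\sigma$ is $X$. Realizing the diagrams of Lemma \ref{lem.diagram}, we obtain compact semialgebraic sets and maps
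\[
A\stackrel{a}{\longrightarrow}Y\stackrel{b}{\longrightarrow}X.
\]
If all $\Gamma_\sigma$ are trivial, we may take $\mu=1$. Then $Y=T\times Q$ is the exterior itself.

\begin{theorem}\label{thm.exist}
For every framing of a compact toric variety $X$, the mapping cone $IX$ of $a$ is an intersection space realizing a horizontal complex $\cI$.
\end{theorem}
\begin{proof}
Over $U$, the map $b$ is a homeomorphism and $A$ is empty. The map $\beta$ factors through $b$, and on fibers this factorization is the isogeny $T_\sigma\to T_\sigma/G_\sigma$. Thus $Rb_*\Q\cong R\beta_*\Q=Rj_*\Q$.

Fix $\sigma\neq0$. Let $|A'|\to|Y'|\to X_\sigma$ be the realizations over $Q'_\sigma$ of the diagrams of fibers $A'_\tau$ and $Y'_\tau$, $\tau\leq\sigma$. By \eqref{eq.induced}, the pullback of $A\to Y\to X$ along $p_\sigma$ is the product of $K_\sigma^\C$ with these spaces. Hence $\cI$ is horizontal. By proper base change, its stalk at $x_\sigma$ is $H^*(Y'_\sigma,A'_\sigma)$.

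For a subfan $\Delta\subset[\sigma]$, let $|A'|_\Delta$ and $|Y'|_\Delta$ be the parts lying over $\Delta$. The structure maps of the diagrams define a map of pairs
\[
(|Y'|_\Delta,|A'|_\Delta)\longrightarrow\Bigl(Y'_\sigma,\ \bigcup_{\tau\in\Delta}A'_\tau\Bigr).
\]
On the second entries, it is a homotopy equivalence for $\Delta=[\tau]$, by radial contraction to the cell of $\tau$. By Mayer--Vietoris, it is then a cohomology isomorphism for every $\Delta$.

Now take $\Delta=\partial\sigma$. The map $T_\sigma\times\dot Q'_\sigma\to|Y'|_{\partial\sigma}$ is an isogeny on each fiber over $\dot Q'_\sigma$, so it is a cohomology isomorphism. Since $\dot Q'_\sigma$ is contractible, so is the map on the first entries. The same holds for $\Delta=[\sigma]$. Therefore the map from the stalk of $\cI$ to the cohomology of the link is
\[
H^*(Y'_\sigma,A'_\sigma)\longrightarrow H^*(Y'_\sigma,A'_{\partial\sigma}).
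\]
Lemma \ref{lem.diagram}(3) says that it satisfies Definition \ref{def.complex}.
\end{proof}

From now on, $IX$ and $\cI$ denote the objects of Theorem \ref{thm.exist}. By Proposition \ref{prop.unique}, $\cI$ and $\redH^*(IX)$ depend up to isomorphism only on the framing.

\section{Sheaves on Fans and the Cohomology of Intersection Spaces}\label{sec.compute}

Let $P=\Sym V$, graded with $V$ in degree $1$, and let $P_\sigma=P/C_\sigma P$. The map $\Sym V_\sigma\to P_\sigma$ is an isomorphism. For a graded $P$-module $E$, we write
\[
\ov E=E/VE,\qquad \widehat E=\prod_jE^j.
\]

Define a sheaf $\cL$ of graded $P$-modules on $\Sigma$ by induction, starting from $\cL_0=\Q$. Once $\cL$ is given on $\partial\sigma$, the module $\cL(\partial\sigma)$ is finitely generated and is annihilated by $C_\sigma$. Let $\cL_\sigma\to\cL(\partial\sigma)$ be its minimal graded free cover over $P_\sigma$. Thus $\cL$ is flabby, each $\cL_\sigma$ is free over $P_\sigma$, and
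\begin{equation}\label{eq.minimal}
\ov{\cL_\sigma}\stackrel{\cong}{\longrightarrow}\ov{\cL(\partial\sigma)}\qquad(\sigma\neq0).
\end{equation}
This is the construction of \cite{BBFK,BL}, with the rings $P_\sigma$ in place of the polynomial functions on the cones.

Let $\nu\in N$ act on $\widehat\cL$ as multiplication by $e^\nu\in\widehat P$. The pullback of $\widehat\cL$ to $N_\R\times Q$ is then $N$-equivariant and descends to a sheaf $\cM$ on $T\times Q$. On $T\times Q_\sigma$, this is a local system with fiber $\widehat\cL_\sigma$.

The cohomology of $\cM$ along a subtorus is computed as follows. Let $\nu_1,\ldots,\nu_k$ be a basis of the lattice of the subtorus. The direct image of $\cM$ along the subtorus is the cochain Koszul complex of the operators $e^{\nu_i}-1$ on $\widehat\cL$. Each $(e^{\nu_i}-1)/\nu_i$ is a unit of $\widehat P$ with constant term $1$. Rescaling by these units gives an isomorphism with
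\begin{equation}\label{eq.koszul}
\text{the cochain Koszul complex of }\nu_1,\ldots,\nu_k\text{ on }\widehat\cL,
\end{equation}
and this isomorphism is the identity over $Q_0$. If a graded module $E$ is finitely generated over $\Q[\nu_1,\ldots,\nu_k]$, then the cochain Koszul complex on $\widehat E$ has $r$-th cohomology $\Tor_{k-r}(E,\Q)$, taken over this ring.

\begin{theorem}\label{thm.compute}
For every framing, $\cI\cong R\beta_*\cM$. The stalk of $\cI$ on $O_\sigma$ is $\ov{\cL_\sigma}$, placed in degree $d$. The module $\cL(\Sigma)$ is free over $P$, and
\[
\redH^n(IX)\cong\ov{\cL(\Sigma)},\qquad\redH^r(IX)=0\quad(r\neq n).
\]
The middle Betti number of $IX$ is $\sum_{\dim\sigma=n}\dim\ov{\cL_\sigma}$.
\end{theorem}
\begin{proof}
Put $\cJ=R\beta_*\cM$. As $\cL_0=\Q$ with trivial action, $\cJ|_U=\Q_U$. The pullback of $\beta$ along $p_\sigma$ is the product of $K_\sigma^\C$ with the map $T_\sigma\times Q'_\sigma\to X_\sigma$. The lattice $N\cap C_\sigma$ acts trivially on $\widehat\cL_\tau$ for all $\tau\leq\sigma$. So the pullback of $\cM$ comes from $T_\sigma\times Q'_\sigma$, and $\cJ$ is horizontal.

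We apply \eqref{eq.koszul} to $T_\sigma$. By proper base change, the stalk of $\cJ$ at $x_\sigma$ has $r$-th cohomology $\Tor^{P_\sigma}_{d-r}(\cL_\sigma,\Q)$. This is $\ov{\cL_\sigma}$ for $r=d$ and zero otherwise. Since $\cL$ is flabby, the cohomology of the link is
\[
H^r(T_\sigma\times\dot Q'_\sigma;\cM)=\Tor^{P_\sigma}_{d-r}(\cL(\partial\sigma),\Q).
\]
It vanishes for $r>d$. For $r=d$, the map to it from the stalk is the isomorphism \eqref{eq.minimal}. Thus $\cJ$ is a horizontal intersection space complex, and $\cJ\cong\cI$ by Proposition \ref{prop.unique}.

Applying \eqref{eq.koszul} to $T$, and using flabbiness again, we find
\[
\redH^r(IX)=H^r(T\times Q;\cM)=\Tor^P_{n-r}(\cL(\Sigma),\Q).
\]
By Theorem \ref{thm.tilting}, this vanishes for $r\neq n$, so $\cL(\Sigma)$ is free. The last formula is Theorem \ref{thm.tilting}(2), as orbits of positive dimension have Euler characteristic zero.
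\end{proof}

In \cite[Section 4]{AEB}, the link bundles of a toric variety are trivialized by a flag framing, with the groups $\Gamma_\sigma$ taken to be trivial. The canonical complex of that paper is, by its definition, pulled back from the normal slice near each orbit. It is therefore our $\cI$, and we can compute its cohomology.

\begin{corollary}\label{cor.flag}
For a flag framing, $\dim\redH^n(IX)$ is the number of complete flags $0<\sigma_1<\cdots<\sigma_n$ in $\Sigma$. The graded pieces of $\ov{\cL(\Sigma)}$ have as dimensions the entries of the $h$-vector of the barycentric subdivision of $\Sigma$.
\end{corollary}
\begin{proof}
Here $P_\sigma=\Q[v_1,\ldots,v_d]$. For a subfan $\Delta$, let $\mathcal{B}(\Delta)$ be the face ring of the order complex of $\Delta\setminus\{0\}$. Let $v_i$ act as the sum of the variables belonging to the $i$-dimensional cones. This defines a sheaf of $P$-modules.

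The order complexes of $\partial\sigma\setminus\{0\}$ and of $\Sigma\setminus\{0\}$ are spheres. Their face rings are thus Cohen--Macaulay, and they are free over $\Q[v_1,\ldots,v_{d-1}]$ and over $P$, respectively \cite[Chapter III]{St}. Moreover, $v_d$ annihilates $\mathcal{B}(\partial\sigma)$, and $\mathcal{B}_\sigma=\mathcal{B}(\partial\sigma)[v_d]$. So $\mathcal{B}_\sigma$ is the minimal free cover of $\mathcal{B}(\partial\sigma)$, whence $\cL\cong\mathcal{B}$. The Hilbert series of $\ov{\mathcal{B}(\Sigma)}$ is the $h$-polynomial of the order complex. Its value at $1$ is the number of maximal simplices.
\end{proof}

Sheaves over these rings $P_\sigma$ occur in Karu's work on the $cd$-index \cite{Ka}.

\section{The Mirror Theorem}\label{sec.mirror}

In this section and the next, we use the orthogonal framing of a form $\phi$. Regarded as an isomorphism $V\to V^\dagger$, the form maps $C_\sigma$ onto $\sigma^\perp$. It thus identifies $P$ with $\Sym V^\dagger$, and $P_\sigma$ with the ring of polynomial functions on $V_\sigma$. Under this identification, $\cL$ is the minimal extension sheaf of \cite{BBFK,BL}. We use the following facts from those papers; see also \cite[Section 2]{Br2}. They are stated there over $\R$, and for rational fans they hold equally over $\Q$.
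\begin{enumerate}
\item[(L1)] $\ov{\cL(\Sigma)}{}^{\,j}\cong IH^{2j}(X)$ and $\ov{\cL_\sigma}{}^{\,j}\cong IH^{2j}(X_\sigma)$, and the odd intersection cohomology of $X$ and $X_\sigma$ vanishes. The Hilbert series are the toric $h$-polynomial of $\Sigma$ and the $g$-polynomial $g_\sigma$ of a cross-section of $\sigma$.
\item[(L2)] For $\sigma\neq0$, the module $\cL_\sigma$ is generated in degrees $<d/2$. The kernel $\cL(\sigma,\partial\sigma)$ of $\cL_\sigma\to\cL(\partial\sigma)$ is generated in degrees $>d/2$.
\item[(L3)] On a simplicial fan, $\cL$ is the sheaf of conewise polynomial functions. If $f:\widetilde\Sigma\to\Sigma$ is a simplicial refinement with sheaf $\widetilde\cL$, then $\cL$ is a direct summand of $f_*\widetilde\cL$, by maps that are the identity on the zero cone.
\end{enumerate}

Let $e_1,\ldots,e_n$ be a basis of $N$ and $x_1,\ldots,x_n$ the dual basis. For $p\geq0$, let $\cF_p$ be the complex of sheaves on $\Sigma$, or on $Q$, with terms and differential
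\[
\cF_p^{\,j}=\cL^j\otimes\Lambda^{p-j}V^\dagger,\qquad\sum_ix_i\otimes\iota_{e_i}.
\]
Here $\iota$ denotes contraction. We write $i_\sigma$ for the inclusion of $Q_\sigma$ in $Q$.

\begin{lemma}\label{lem.fp}
The complexes $\cF_p$ have the following properties.
\begin{enumerate}
\item $\cH^j(i_\sigma^*\cF_p)\cong\ov{\cL_\sigma}{}^{\,j}\otimes\Lambda^{p-j}\sigma^\perp$. In particular, $\cF_p|_{Q_0}=\Lambda^pV^\dagger$, and $\cF_p$ is acyclic for $p>n$.
\item For $\sigma\neq0$, the complex $i_\sigma^*\cF_p$ lies in degrees $<d/2$, and $i_\sigma^!\cF_p$ lies in degrees $>d/2$.
\item $\HH^*(Q;\cF_p)$ is $\ov{\cL(\Sigma)}{}^{\,p}$, placed in degree $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Koszul complex of the module $\Sym(V^\dagger/\sigma^\perp)$ has cohomology $\Lambda^*\sigma^\perp$, in polynomial degree zero. As $\cL_\sigma$ is free over this ring, the formula in (1) follows. A nonzero term in it has $p\leq n-d+j\leq n$, by (L2).

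Since $\cL$ is flabby, $i_\sigma^!\cF_p$ is the corresponding complex of the module $\cL(\sigma,\partial\sigma)$. So (2) follows from (1) and (L2). Likewise, $\HH^*(Q;\cF_p)$ is computed by the complex of the free module $\cL(\Sigma)$, which gives (3).
\end{proof}

The inequalities in (2) make these complexes rigid.

\begin{lemma}\label{lem.rigid}
Let $\cF,\cG$ be bounded complexes on $Q$ with cohomology constant on the cells, both concentrated in degree $0$ on $Q_0$. Suppose that for all $\sigma\neq0$, the complex $i_\sigma^*\cF$ lies in degrees $<d/2$ and $i_\sigma^!\cG$ lies in degrees $>d/2$. Then $\Hom(\cF,\cG[r])=0$ for $r<0$, and a morphism $\cF\to\cG$ is determined by its restriction to $Q_0$.
\end{lemma}
\begin{proof}
The complex $R\Hom(\cF,\cG)$ is an iterated extension of the $R\Hom(i_\sigma^*\cF,i_\sigma^!\cG)$. These lie in positive degrees for $\sigma\neq0$, and in degree $0$ for $\sigma=0$.
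\end{proof}

Define the star operator
\[
s:\Lambda^kV^\dagger\longrightarrow\Lambda^{n-k}V^\dagger,\qquad s(\alpha)=(\Lambda^{n-k}\phi)\bigl(\iota_\alpha(e_1\wedge\cdots\wedge e_n)\bigr).
\]
It is an isomorphism. For $v\in V$, it satisfies
\begin{equation}\label{eq.star}
s(\iota_v\alpha)=\pm\,\phi(v)\wedge s(\alpha),
\end{equation}
with a sign that depends only on $k$ and $n$. Over $Q_0$, both $R\pi_*IC_X$ and $R\pi_*\cI$ have constant cohomology $H^*(T)=\Lambda^*V^\dagger$.

\begin{theorem}\label{thm.mirror}
For an orthogonal framing, there are isomorphisms
\[
\bigoplus_{p=0}^n\cF_p[-p]\cong R\pi_*IC_X,\qquad\bigoplus_{p=0}^n\cF_p[p-n]\cong R\pi_*\cI.
\]
On the cohomology of the $p$-th summand over $Q_0$, the first is the identity and the second is $\pm s$. Consequently,
\[
\redH^n(IX)\cong\bigoplus_{p=0}^nIH^{2p}(X),\qquad\redH^r(IX)=0\quad(r\neq n).
\]
\end{theorem}
\begin{proof}
We begin with $\cI$. By Theorem \ref{thm.compute} and \eqref{eq.koszul}, $R\pi_*\cI$ is the complex $\widehat\cL\otimes\Lambda^*V^\dagger$, graded by exterior degree, with differential
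\[
\sum_i\phi(e_i)\otimes(x_i\wedge\cdot)=\sum_ix_i\otimes(\phi(e_i)\wedge\cdot).
\]
The two expressions agree because $\phi$ is symmetric. By \eqref{eq.star}, the map $1\otimes s$ turns the differential of $\cF_p$ into this one, up to signs that can be absorbed degreewise. It sends $\cF_p^{\,j}$ to $\cL^j\otimes\Lambda^{n-p+j}V^\dagger$, which lies in degree $n-p+j$. Hence $R\pi_*\cI\cong\prod_{p\geq0}\cF_p[p-n]$. The factors with $p>n$ are acyclic, and the second isomorphism follows.

For the first one, choose a refinement $\widetilde\Sigma$ whose toric variety $\widetilde X$ is smooth. We write $f$ for the induced maps of fans, varieties and quotients. The self-map $(t,q)\mapsto(t^2,q)$ of $\widetilde X$ covers the identity of $\widetilde Q$ and acts on $R^p\widetilde\pi_*\Q$ as multiplication by $2^p$. These eigenvalues are distinct, so $R\widetilde\pi_*\Q$ is the direct sum of its shifted cohomology sheaves. The sheaf $R^p\widetilde\pi_*\Q$ has stalks $\Lambda^p\sigma^\perp$. By (L3) and Lemma \ref{lem.fp}(1), it is quasi-isomorphic to the complex $\widetilde\cF_p$ of the refined fan. Thus
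\[
\cG:=R\pi_*Rf_*\Q_{\widetilde X}\cong\bigoplus_{p=0}^nRf_*\widetilde\cF_p[-p].
\]
As $\widetilde\cL$ is flabby, $Rf_*\widetilde\cF_p$ is the corresponding complex of $f_*\widetilde\cL$. By (L3), $\cF:=\bigoplus_{p=0}^n\cF_p[-p]$ is therefore a direct summand of $\cG$. By the decomposition theorem \cite[6.2.5]{BBD}, so is $R\pi_*IC_X$. In both cases the inclusion and the projection can be taken to be the identity over $Q_0$. Composing through $\cG$ gives morphisms
\[
\cF\stackrel{u}{\longrightarrow}R\pi_*IC_X\stackrel{v}{\longrightarrow}\cF
\]
that are the identity over $Q_0$.

The component of $vu$ from $\cF_p[-p]$ to $\cF_q[-q]$ lies in $\Hom(\cF_p,\cF_q[p-q])$. By Lemmas \ref{lem.fp}(2) and \ref{lem.rigid}, it is zero for $p<q$ and is the identity for $p=q$. So $vu$ is invertible, and $u$ is split injective.

It remains to compare stalks. The stalk cohomology of $R\pi_*IC_X$ on $Q_\sigma$ is $IH^*(U_\sigma)$. Since $U_\sigma\cong O_\sigma\times X_\sigma$, its total dimension is $2^{n-d}\dim\ov{\cL_\sigma}$ by (L1). By Lemma \ref{lem.fp}(1), the stalk of $\cF$ has the same total dimension. Hence $u$ is an isomorphism. The last assertion follows by taking hypercohomology and using Lemma \ref{lem.fp}(3).
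\end{proof}

\begin{remark}
Conewise polynomial functions act on $\cL$, hence on $\cI$ by endomorphisms. If $X$ is projective, an ample class therefore gives a nilpotent endomorphism of the single group $\redH^n(IX)$. Under Theorem \ref{thm.mirror} it corresponds to the Lefschetz operator on $IH^*(X)$. It plays the part that mirror symmetry assigns to the logarithm of a monodromy.
\end{remark}

\section{The Signature of Intersection Spaces}\label{sec.signature}

Let $n=2m$, so that the real dimension of $X$ is divisible by $4$. Choose any duality pairing on $\cI$ (Corollary \ref{cor.selfdual}). Let $w(IX)\in W(\Q)$ be the class of the resulting symmetric form on $\redH^n(IX)$. Let $w_{IH}(X)$ be the class of the Goresky--MacPherson form on $IH^n(X)$. We write $\det\phi$ for the determinant of the matrix $(\phi(e_i,e_j))$.

\begin{theorem}\label{thm.signature}
For the orthogonal framing of $\phi$,
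\[
w(IX)=\langle\det\phi\rangle\cdot w_{IH}(X).
\]
In particular, $w(IX)$ does not depend on the duality pairing. If $\phi$ is positive definite, then $\sign(IX)=\sign_{IH}(X)$.
\end{theorem}
\begin{proof}
Put $\cF_q^*=(D\cF_q)[-n]$ on $Q$. This complex lies in degree $0$ on $Q_0$. Since $Q_\sigma$ has dimension $n-d$, duality turns degree $j$ of $i_\sigma^*\cF_q$ into degree $d-j$ of $i_\sigma^!\cF_q^*$. So Lemma \ref{lem.rigid} applies to the pair $\cF_p,\cF_q^*$.

The map $\pi$ is proper, so $R\pi_*$ commutes with $D$. By Theorem \ref{thm.mirror}, the duality pairing on $\cI$ induces an isomorphism
\[
\theta:\bigoplus_p\cF_p[p-n]\longrightarrow\bigoplus_q\cF_q^*[-q].
\]
Its component $\theta_{pq}$ lies in $\Hom(\cF_p,\cF_q^*[n-p-q])$, which is zero for $p+q>n$.

Write $E_p=\HH^p(Q;\cF_p)\cong IH^{2p}(X)$, so that $\redH^n(IX)=\bigoplus_pE_p$. We have shown that $E_{>m}=\bigoplus_{p>m}E_p$ is orthogonal to $E_{\geq m}$. Poincar\'e duality for $IH^*(X)$ gives $\dim E_{>m}=\dim E_{<m}$. As the intersection form is nondegenerate, the orthogonal complement of $E_{>m}$ is exactly $E_{\geq m}$. Hence $w(IX)$ is the class of the induced form on $E_{\geq m}/E_{>m}=E_m$. This is the form defined by
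\[
\theta_{mm}:\cF_m[-m]\longrightarrow\cF_m^*[-m].
\]

In the decomposition of $R\pi_*IC_X$, only the summand $\cF_m[-m]$ contributes to $IH^n(X)$. So $IH^n(X)=E_m$, and the Goresky--MacPherson form is defined by a component
\[
\eta:\cF_m[-m]\longrightarrow\cF_m^*[-m]
\]
of the self-duality of $R\pi_*IC_X$.

We compare $\theta_{mm}$ and $\eta$ over $Q_0$. There, both dualities come from the complex orientation of $U=T\times Q_0$, so both are given by the cup product on $H^m(T)$. The two identifications of $\cF_m|_{Q_0}$ with $H^m(T)$ differ by $\pm s$. For $\alpha,\alpha'\in\Lambda^mV^\dagger$ we have
\[
s(\alpha)\wedge s(\alpha')=(\det\phi)\,\alpha\wedge\alpha'.
\]
Indeed, contraction with $e_1\wedge\cdots\wedge e_n$ preserves the wedge pairing in the middle degree, as one checks on basis monomials, and $\phi$ acts on the top exterior power by $\det\phi$. Thus $\theta_{mm}=(\det\phi)\,\eta$ over $Q_0$. By Lemma \ref{lem.rigid}, this equation holds on all of $Q$, and the theorem follows.
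\end{proof}

\begin{remark}
The exterior of the boundary divisor in $X$ is $T\times D^n$, whose Novikov signature is zero. So the signature of $IX$ is not carried by the top stratum, in contrast with \eqref{eq.bc}. It also depends on the framing. For $\mathbb{CP}^2$, with rays spanned by $e_1,e_2,-e_1-e_2$, the form $\phi=\operatorname{diag}(1,1)$ gives $\sign(IX)=1$. The form $\phi=\operatorname{diag}(1,-2)$ is also nondegenerate on all cones, and it gives $\sign(IX)=-1$.
\end{remark}

\section{Nodal Threefolds, Landau--Ginzburg Models, Complete Intersections}\label{sec.examples}

\begin{example}
For $\mathbb{CP}^n$, the intersection space has the rational homology of a bouquet of $n$-spheres. There are $n+1$ of them for an orthogonal framing and $(n+1)!$ for a flag framing. For a toric surface with $r$ rays and a positive definite $\phi$, the group $\redH^2(IX)$ has dimension $r$ and signature $4-r$.

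Let $\Sigma$ be the fan over the faces of a cube. Its six maximal cones are cones over squares, so $X$ has six singular points that are nodes up to finite quotients. Each has $g_\sigma=1+t$. An orthogonal framing gives $\dim\redH^3(IX)=12$, which is the sum of the intersection Betti numbers $1,5,5,1$. A flag framing gives $48=1+23+23+1$.
\end{example}

\begin{example}\label{ex.lg}
Let $X$ be smooth, with an orthogonal framing. Let $T^\vee=\Hom(N,S^1)$ be the dual torus, so that $H^*(T^\vee)=\Lambda^*V$. For a ray $\rho$, let $T_\rho^\vee$ be the subtorus of characters that are trivial on $N_\rho$. Put
\[
L=\bigcup_\rho T_\rho^\vee\times\ov{Q_\rho}\ \subset\ T^\vee\times Q.
\]
This is a homotopy model for the boundary of the skeleton of Fang, Liu, Treumann and Zaslow \cite{FLTZ}. For Fano $X$, that boundary is a skeleton of a general fiber of the mirror Landau--Ginzburg potential \cite{GS}.

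Over $Q_\sigma$, the pair $(T^\vee\times Q,L)$ has fiber $(S^1,\mathrm{pt})^d\times(S^1)^{n-d}$. Its cohomology is the ideal of $\Lambda^*V$ generated by $\Lambda^dV_\sigma$. Contraction with $e_1\wedge\cdots\wedge e_n$ maps $\Lambda^p\sigma^\perp$ isomorphically onto the degree $n-p$ part of this ideal. The squaring map of $T^\vee$ splits the direct image on $Q$ into its cohomology sheaves, as in the proof of Theorem \ref{thm.mirror}. This direct image is therefore $\bigoplus_p\cF_p[p-n]\cong R\pi_*\cI$. So the intersection space of $X$ and the mirror pair have the same cohomology, even locally over $Q$:
\[
\redH^*(IX)\cong H^*(T^\vee\times Q,L).
\]
\end{example}

Finally, the results pass to subvarieties in general position.

\begin{proposition}
Fix a framing of $X$. Let $Z\subset X$ be the zero set of an algebraic section of a vector bundle whose restriction to every orbit is transverse to the zero section. Stratify $Z$ by the components of the sets $Z\cap O_\sigma$, and let $k=\dim Z$. Then $Z$ has an intersection space $IZ$ whose complex has a duality pairing. Its reduced cohomology lies in degree $k$, and
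\[
\dim\redH^k(IZ)=\sum_\sigma(-1)^{k-d}\,\chi(Z\cap O_\sigma)\,\dim\ov{\cL_\sigma}.
\]
\end{proposition}
\begin{proof}
By transversality, $Z$ is normally nonsingular in $X$ and has the same links as $X$. On complexes constructible for the orbits, restriction to $Z$ therefore commutes with $Rj_*$, with the functors $\ell_S$, and with $(\cdot)^\vee$. Hence $\cI|_Z$ is an intersection space complex with a duality pairing. By proper base change, it is realized by the restriction of $A\to Y\to X$ over $Z$. The strata of $Z$ are affine, so the remaining claims follow from Theorems \ref{thm.tilting} and \ref{thm.compute}.
\end{proof}

\begin{example}
Let $X$ be the toric variety of a lattice polytope $\Delta$ of dimension $n\geq2$, and let $Z$ be a general hypersurface with Newton polytope $\Delta$. For a face $F$ of positive dimension with normal cone $\sigma_F$, the number $(-1)^{\dim F-1}\chi(Z\cap O_{\sigma_F})$ is the normalized lattice volume $\operatorname{Vol}(F)$ \cite{Kh}. For an orthogonal framing we obtain
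\[
\dim\redH^{n-1}(IZ)=\sum_{\dim F\geq1}\operatorname{Vol}(F)\,g_{\sigma_F}(1).
\]
For reflexive $\Delta$, these are the Calabi--Yau hypersurfaces of toric mirror symmetry, in general singular.
\end{example}

\end{document}
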